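# Exceptional points of billiard waveguides with conical leads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard-wall billiards opened through narrow conical leads. We reduce the resonance problem to a finite matrix and obtain the shifts and widths with their exact leading constants. For the cut-circle waveguide we compute the gap produced by asymmetric lead placement, and we prove that certain asymmetric placements make two resonances merge into a double pole of the S-matrix. We then show that any finite pattern of poles, of any orders, occurs up to translation and scale in a billiard with one lead. The same holds outside a smooth hard obstacle in the plane. In particular, the resolvent of the exterior Dirichlet problem can have a pole of any prescribed order.

## I. Introduction

The resonances of a ballistic cavity depend on its shape and on where the leads are attached. Fuchss, Ree, and Reichl [1] studied this dependence numerically for a cut circle with two conical leads. They found that a crossing between levels of opposite parity survives symmetric lead placement and becomes an avoided crossing under asymmetric placement. In this paper we derive the law behind that observation. We also show that asymmetry can have the opposite effect and make resonances coalesce.

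We call a resonance an *exceptional point of order* $m\ge2$ if it is a pole of order $m$ of the resolvent and has only one independent resonant state. Such points have been observed in microwave billiards [2] and described by two-mode models of perturbed disks [3]. In one dimension they are accessible through inverse resonance theory [4] and propagation matrices [5]. For Dirichlet obstacles, Xiong [6] proved that all resonances are generically simple. Matsushima and Yamada [7] gave numerical evidence for a defective resonance of Neumann obstacles, and Matsushima [8] did so for Dirichlet obstacles. We know of no earlier proof that a Dirichlet obstacle can have a pole of order two or more.

Narrow openings have also been studied rigorously. Yusaini and Zhu [9], extending work of Gadyl'shin, give the full expansion near a simple level for a hole in a thin wall. Duyckaerts, Grigis, and Martinez [10] find the exponential rate of the width for a straight neck. Abatangelo and Ognibene [11] treat multiple eigenvalues of closed domains with a thin tube. Zhou, Lu, and Lu [12] use a level crossing to prove the existence of bound states in the continuum.

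The difficulty with exceptional points is that the widths are far smaller than the errors in the level shifts. We therefore keep the real part of the problem exact, expand only the radiative part, and finish with a degree argument. The use of stable multiple eigenvalues goes back to Colin de Verdière [13]. See [14] for arbitrary multiplicities in closed Dirichlet domains.

In Sec. II we state the reduction to a matrix and a criterion for coalescence. Section III collects two facts about closed billiards. Sections IV and V treat the circle and cut-circle waveguides. Poles of arbitrary order are constructed in Sec. VI, which contains the main result, Theorem 9. We summarize in Sec. VII. The Appendix proves the reduction and shows how to smooth the obstacle.

## II. Resonances and S-matrix

We use polar coordinates $(\rho,\varphi)$ and the energy $z=k^2$. The cavity $D$ is a Lipschitz subdomain of the unit disk that coincides with the disk near one or two boundary points $e^{i\theta_j}$. The openings are the arcs $I_j=\{|\varphi-\theta_j|<\beta_j/2\}$, with union $I$. Here $\beta_j=b_jh$, the $b_j>0$ are fixed, and $h\to0$. All walls carry the Dirichlet condition. We consider two exteriors:

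- **Conical leads:** the sector $\{\rho>1,\ |\varphi-\theta_j|<\beta_j/2\}$ is attached to $I_j$, as in [1].
- **Open plane:** there is one opening, and it leads to the whole region $\rho>1$.

### A. Lead states

Let $e_{j\alpha}$, $\alpha\geq 1$, be the normalized sine modes of $I_j$, and let $\nu_j=\pi/\beta_j$. The outgoing and incoming lead states are $e_{j\alpha}(\varphi)H^\pm_{\alpha\nu_j}(k\rho)$. The Wronskian of the Hankel functions gives

$$
d^\pm_\mu\equiv-k\,\frac{(H^\pm_\mu)'(k)}{H^\pm_\mu(k)}=d_\mu\mp i\sigma_\mu,\qquad \sigma_\mu=\frac{2}{\pi H^+_\mu(k)H^-_\mu(k)}. \tag{1}
$$

For $z>0$, $d_\mu$ is real and $\sigma_\mu>0$. As $\mu\to\infty$, uniformly on compact subsets of $\operatorname{Re}k>0$, one has [15]

$$H^\pm_\mu(k)=\mp i\sqrt{2/(\pi\mu)}\,\big(2\mu/(ek)\big)^\mu\,[1+O(1/\mu)].$$

With Cauchy's estimate, this yields

$$
d^\pm_\mu=\mu+O(1/\mu),\qquad \sigma_\mu=\mu\Big(\frac{ek}{2\mu}\Big)^{2\mu}[1+O(1/\mu)]. \tag{2}
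$$

The outgoing condition on $I$ is $\partial_\rho u=-\mathcal N(z)u$. For conical leads, $\mathcal N$ multiplies $e_{j\alpha}$ by $d^+_{\alpha\nu_j}$. For the open plane, it multiplies $e^{in\varphi}$ by $d^+_{|n|}$. In that case we also set $\bar\sigma=(2\pi)^{-1}\sum_{n\in\mathbb Z}\sigma_{|n|}$.

We work in a rectangle $U=\{\operatorname{Re}z\in J,\ |\operatorname{Im}z|\le\eta\}$, where $J\subset(0,\infty)$ is a compact interval. We take $\eta$ so small that $\bar\sigma$ and all Hankel functions in use have no zeros in $U$. This is possible because they have none on $J$ and the large orders obey the asymptotics above.

### B. Cavity states

Let $V$ consist of the functions in $H^1(D)$ whose trace vanishes off $I$. Pairings $\langle\cdot,\cdot\rangle$ are bilinear. Define $A(z):V\to V'$ by

$$
\langle A(z)u,u'\rangle=\int_D(\nabla u\cdot\nabla u'-zuu')+\langle\mathcal N(z)u,u'\rangle_I. \tag{3}
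$$

For $\operatorname{Im}z>0$, $A(z)^{-1}$ is the resolvent of the open system restricted to $D$. The exterior Dirichlet problem has no poles in $U$. Hence the continued resolvent and $A^{-1}$ have the same poles there, with the same orders. These poles are the resonances, and $\ker A(z)$ is the space of resonant states.

If the lead states are normalized at $\rho=1$, matching at $I$ gives

$$S_{j\alpha,j'\alpha'}=-\delta_{jj'}\delta_{\alpha\alpha'}-2i\sigma_{\alpha'\nu_{j'}}\langle e_{j\alpha},A^{-1}e_{j'\alpha'}\rangle .$$

Suppose a nonreal resonance has a single state $u$. Since $A$ is symmetric, the leading Laurent coefficient of $A^{-1}$ is a multiple of $u\otimes u$. Also $u|_I\neq0$, because the closed billiard has real spectrum. Thus $S$ has a pole of the same order.

### C. Effective matrix

Let $D$ and the distinct angles $\theta_j$ depend on a parameter $p$ in a compact set. We assume that:

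- the $\theta_j$ are continuous, and $D$ agrees with the disk in neighborhoods of fixed size of the points $e^{i\theta_j}$;
- the Dirichlet resolvent of $D$, extended by zero, is norm continuous in $p$;
- exactly $N$ eigenvalues of $-\Delta_D$ lie in $J$, none of them at an endpoint.

The second condition holds for continuous families of convex domains and for $C^1$-continuous deformations [16]. Let $\psi_1,\dots,\psi_N$ be a real orthonormal basis of the corresponding spectral subspace, continuous in $p$. Let $\Lambda$ be the matrix of $-\Delta_D$ in this basis, and put

$$v_j=\big(\partial_\rho\psi_m(e^{i\theta_j})\big)_{m=1}^N\in\mathbb R^N .$$

These vectors are continuous in $p$ by boundary regularity.

**Theorem 1.** *For small $h$ there is an $N\times N$ matrix*

$$T(z)=z-\Lambda+M(z)+i\Gamma(z),$$

*holomorphic in $U$ and continuous in $p$, such that $A$ equals $T\oplus\mathrm{Id}$ up to invertible holomorphic factors. Moreover $\langle\psi_m,A^{-1}\psi_{m'}\rangle=-(T^{-1})_{mm'}$. The matrix $M$ is real symmetric for real $z$. Uniformly in $z$ and $p$,*

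$$
M=\sum_ja_jv_jv_j^T+O(h^3),\qquad \Gamma=\sum_j\gamma_j(z)\big[v_jv_j^T+O(h)\big]. \tag{4}
$$

*For conical leads,*

$$
a_j=\frac{\beta_j^2}{2\pi},\qquad \gamma_j=\frac{2\beta_j^2}{\pi e^2}\Big(\frac{ek\beta_j}{2\pi}\Big)^{2\pi/\beta_j}. \tag{5}
$$

*For the open plane, $a_1=\pi\beta_1^2/16$ and $\gamma_1=a_1^2\bar\sigma(z)$.*

The proof is in Appendix 1. The open-plane value of $a_1$ agrees with [9]. If $\det T$ has a zero of order $m$ at which $\ker T$ is one-dimensional, Cramer's rule shows that the pole has order exactly $m$.

We next rescale $T$ to the size of the widths. Cauchy's estimate gives $M'=O(h^2)$. Hence $\operatorname{tr}[z_0-\Lambda+M(z_0)]=0$ has a unique real solution $z_0(p)$ near $\operatorname{tr}\Lambda/N$, and it is continuous in $p$. Set

$$F=\Lambda-z_0-M(z_0).$$

This matrix is real, symmetric, and traceless. When no $v_j$ vanishes, also set

$$\gamma=\sum_j\gamma_j(z_0)|v_j|^2,\qquad W=\gamma^{-1}\sum_j\gamma_j(z_0)v_jv_j^T .$$

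Since $\gamma=O(h^4)$ and $\gamma_j'/\gamma_j=O(1/h)$, we have for bounded $w$

$$
\gamma^{-1}\big[T(z_0+\gamma w)+F\big]=w+iW+O(h). \tag{6}
$$

**Corollary 2.** *The determinant of $T$ has $N$ zeros in $U$. They can be matched, within $O(h^3)$, with the eigenvalues of $\Lambda-\sum_j a_jv_jv_j^T$. For a simple level $\lambda$ with conical leads and all $v_j\ne0$, the resonance satisfies*

$$
\operatorname{Re}z=\lambda-\sum_j\frac{\beta_j^2v_j^2}{2\pi}+O(h^3),
$$

$$
\operatorname{Im}z=-[1+O(h)]\sum_j\frac{2\beta_j^2v_j^2}{\pi e^2}\Big(\frac{e\sqrt\lambda\,\beta_j}{2\pi}\Big)^{2\pi/\beta_j}. \tag{7}
$$

*Proof.* The inverse of $z$ minus a real symmetric matrix has norm equal to the reciprocal distance to its spectrum. The first claims therefore follow from (4) and the matrix Rouché theorem. For $N=1$ we have $F=0$ and $W=1$, so (6) vanishes at $w=-i+O(h)$. Finally, $z_0-\lambda=O(h^2)$ gives $\gamma_j(z_0)=\gamma_j(\lambda)[1+O(h)]$. ∎

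### D. Coalescence of resonances

Given $N$ complex numbers, translate them so that their sum is zero, and form the monic polynomial with these roots. Let $q\in\mathbb C^{N-1}$ be the list of its $N-1$ lowest coefficients. Then $q$ determines the numbers up to translation, and $q=0$ means that they all coincide. For a matrix $K$, $q(K)$ refers to its eigenvalues.

**Lemma 3.** *Let $p$ range over a closed ball or box $\mathcal P$ of dimension $N(N+1)/2-1$, on which no $v_j$ vanishes. Let $t$ range over a closed ball $\mathcal B\subset\mathbb C^{N-1}$. Let $B(p,t)$ be a continuous family of traceless real symmetric matrices, bounded uniformly in $h$, and put $K=B-iW$. Fix $q_*$, and suppose that for some $c>0$ independent of $h$:*

1. *$\|F\|\ge ch^2$ on $\partial\mathcal P$, and $F$ has nonzero Brouwer degree as a map into the traceless symmetric matrices;*
2. *$|q(K)-q_*|\ge c$ on $\mathcal P\times\partial\mathcal B$, and $t\mapsto q(K)-q_*$ has nonzero degree;*
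3. *for all $w\in\mathbb C$, the second smallest singular value of $w-K$ is at least $c$.*

*Then for small $h$ there is a pair $(p,t)$ with $F=\gamma B$ for which the zeros $z_m$ of $\det T$ have the following properties. The numbers $(z_m-z_0)/\gamma$ have $q=q_*$ exactly and lie within $o(1)$ of the eigenvalues of $K$. Each $\ker T(z_m)$ is one-dimensional.*

*The conclusion persists if $T$ is replaced by a holomorphic matrix, continuous in $p$, that differs from it by at most $h\gamma$.*

*Proof.* By (6), in either case,

$$\tilde T(w)\equiv\gamma^{-1}[T(z_0+\gamma w)+F]-B=w-K+O(h).$$

On a large fixed disk, $\det\tilde T$ has $N$ zeros. Their power sums are contour integrals, so their vector $\tilde q(p,t)$ is continuous and equals $q(K)+O(h)$.

Consider the map $(p,t)\mapsto(F-\gamma B,\ \tilde q-q_*)$. Since $\gamma=O(h^4)$, conditions 1 and 2 show that the linear homotopy to $(F,\ q(K)-q_*)$ has no zero on the boundary of $\mathcal P\times\mathcal B$. Contracting $p$ to a point in the second component gives a product of two maps of nonzero degree. So the original map has a zero.

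At that zero $\tilde T(w)=\gamma^{-1}T(z_0+\gamma w)$. The $N$ zeros found are therefore all the zeros of $\det T$ in $U$. Condition 3 bounds the dimension of the kernels. ∎

For a real symmetric $2\times2$ matrix write $X^\sharp=\frac12(X_{11}-X_{22})+iX_{12}$. Its eigenvalues differ by $2|X^\sharp|$. For $N=2$, Eq. (4) and Corollary 2 give

$$
F^\sharp=\Lambda^\sharp-\frac12\sum_ja_j(v_{j1}+iv_{j2})^2+O(h^3),\qquad |z_1-z_2|=2|F^\sharp|+O(h^3). \tag{8}
$$

**Lemma 4.** *Let $N=2$. Suppose that condition 1 holds, and that $v_j\neq0$ and $|W^\sharp|\ge c$ on $\mathcal P$. Then for small $h$, at least two points of $\mathcal P$ give an exceptional point of order two.*

*Proof.* Take $B^\sharp=W^\sharp(\pm i+t)$ with $|t|\le\frac12$, and $q_*=0$. Then

$$-q(K)=(B^\sharp-iW^\sharp)\big(\overline{B^\sharp}-i\overline{W^\sharp}\big).$$

This equals $|W^\sharp|^2\,t(\bar t-2i)$ for the upper sign and $|W^\sharp|^2\,\bar t(t-2i)$ for the lower sign. The degrees are $\pm1$. Condition 3 holds because $\|w-K\|\ge|W^\sharp|$. The two solutions supplied by Lemma 3 have different values of $F^\sharp/(\gamma W^\sharp)$, so they are distinct. ∎

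Both exceptional points have $\operatorname{Im}z=-\gamma[\frac12+o(1)]<0$. They are therefore double poles of the S-matrix.

## III. Closed billiards

### A. Circle with a small cut

Let the cut be the chord subtending $|\varphi|<\omega/2$. For $l\geq1$, the circle level $\lambda=k_{l,n}^2$ has multiplicity exactly two, by Siegel's theorem [17]. Its normalized even and odd states satisfy

$$
(\partial_\rho\psi_e,\ \partial_\rho\psi_o)=\sqrt{2\lambda/\pi}\,(\cos l\varphi,\ \sin l\varphi)\quad\text{at }\rho=1. \tag{9}
$$

**Lemma 5.** *As $\omega\to0$, $\lambda_e-\lambda_o=\lambda\omega^3/(6\pi)+O(\omega^4)$.*

*Proof.* The radial depth of the cut is $\delta(\varphi)=1-\cos(\omega/2)/\cos\varphi$ for $|\varphi|<\omega/2$, and zero elsewhere. Displace points radially inward by $\delta(\varphi)\chi((1-\rho)/\omega)$, where $\chi$ is a smooth cutoff with $\chi(0)=1$. This maps the disk onto the cut disk and preserves parity. The displacement has gradient $O(\omega)$ and is supported on an area $O(\omega^2)$.

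Let $b$ be the resulting change in the form $\int(|\nabla u|^2-\lambda u^2)$. Its norm on $H^1_0$ is $O(\omega)$. Since $\psi$ is $C^1$, the functional $b(\psi,\cdot)$ has norm $O(\omega^2)$. The level is simple in each parity class, so its shift is $b(\psi,\psi)+O(\omega^4)$.

Terms of second order in the displacement contribute $O(\omega^4)$ to $b(\psi,\psi)$. The linear term is Hadamard's integral $\int\delta\,(\partial_\rho\psi)^2d\varphi$ [18]. Now use (9) and $\int\delta\,d\varphi=\omega^3/12+O(\omega^5)$. ∎

### B. Square

**Lemma 6.** *For every $N$, the square $(0,\pi)^2$ has a level of multiplicity $N$ for which the products $\partial_y\psi_m\,\partial_y\psi_{m'}$, $m\le m'$, are linearly independent on the side $y=0$.*

*Proof.* Let $\xi=|\xi|e^{i\vartheta}$ be a Gaussian integer whose norm $|\xi|^2$ is a prime congruent to $1$ modulo $4$. Put $\lambda=2|\xi|^{2(N-1)}$. The Gaussian integers of norm $\lambda$ are the unit multiples of $(1+i)\xi^s\bar\xi^{N-1-s}$, $0\le s<N$. None lies on an axis, because $\lambda$ is not a square.

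So $\lambda$ has multiplicity $N$, with states proportional to $\sin(n_mx)\sin(n'_my)$. The integers $n_m$ are the numbers

$$\sqrt\lambda\,|\cos(\pi/4+r\vartheta)|,\qquad r=-(N-1),\,-(N-3),\dots,N-1 .$$

The functions $\cos(\pi/4+r\vartheta)$ of $\vartheta$ are linearly independent. If two different unordered pairs of the $n_m$ have the same sum, then $\vartheta$ is a zero of one of finitely many nonzero trigonometric polynomials. There are infinitely many admissible primes, and different primes give different angles. We may therefore choose $\xi$ so that the sums $n_m+n_{m'}$, $m\le m'$, are all distinct.

The products in question are nonzero multiples of $\cos(n_m-n_{m'})x-\cos(n_m+n_{m'})x$. In a nontrivial linear combination, the largest frequency occurs only once and cannot cancel. ∎

## IV. Waveguide with a circle cavity

For a full circle with two equal leads, (8) and (9) give

$$
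|z_1-z_2|=\frac{2\lambda\beta^2}{\pi^2}\,\big|\cos l(\theta_1-\theta_2)\big|+O(\beta^3). \tag{10}
$$

In [1], only one delay-time peak per doublet was seen for opposite leads, and the splitting at other placements was tentatively attributed to the loss of a parity symmetry. Equation (10) shows that, for narrow leads, opposite placement gives the *largest* splitting. The state that is odd about the lead axis does not couple to the first mode of either lead. This offers a different explanation for the missing peak.

## V. Waveguide with a cut-circle cavity

We now take two conical leads and measure their positions from the center of the cut. Suppose first that $\beta_1=\beta_2$ and $\theta_2=-\theta_1$. For one even and one odd level, $T$ is then diagonal, and each entry has one simple zero. Thus an exceptional point requires that this symmetry be broken.

### A. Small cut

Fix a circle level $\lambda=k_{l,n}^2$ with $l\ge1$, and a number $b_0>0$. Choose the cut size so that $\pi\omega^3/6=b_0^2h^2$, and put

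$$Z(\theta_1,\theta_2)=b_0^2-b_1^2e^{2il\theta_1}-b_2^2e^{2il\theta_2}.$$

**Theorem 7.** *(a) On compact sets of placements with $0,\theta_1,\theta_2$ distinct, the two resonances near $\lambda$ satisfy*

$$|z_1-z_2|=\frac{\lambda h^2}{\pi^2}\big[\,|Z|+o(1)\big].$$

*If one of $b_0^2,b_1^2,b_2^2$ exceeds the sum of the other two, the resonances therefore stay apart for all these placements.*

*(b) Suppose that $b_0^2,b_1^2,b_2^2$ are the sides of a nondegenerate triangle. Then $Z$ has $8l^2$ zeros. For small $h$, any fixed neighborhood of each zero contains at least two placements that give an exceptional point of order two.*

*Proof.* Theorem 1 is uniform in $\omega\in[0,\omega_0]$ for small $\omega_0$. Inserting Lemma 5 and (9) into (8) gives

$$F^\sharp=\frac{\lambda h^2}{2\pi^2}\,[Z+o(1)].$$

This proves (a).

In case (b), the triangle has two orientations, and each determines $\theta_1$ and $\theta_2$ modulo $\pi/l$. This gives $8l^2$ zeros. At each zero, the numbers $1$, $e^{2il\theta_1}$, $e^{2il\theta_2}$ are pairwise linearly independent over $\mathbb R$. Hence the placement is admissible and the Jacobian of $Z$ does not vanish. Condition 1 of Lemma 3 therefore holds on a small disk around the zero.

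Up to $o(1)$, $W^\sharp$ is a convex combination of $\frac12e^{2il\theta_1}$ and $\frac12e^{2il\theta_2}$. It is thus bounded away from zero on that disk, and Lemma 4 applies. ∎

For equal leads, the triangle condition reads $\pi\omega^3<12\beta^2$, and the zeros satisfy $\theta_2\equiv-\theta_1$ modulo $\pi/l$. Those with $\theta_2\not\equiv-\theta_1$ modulo $2\pi$ are far from mirror symmetry. So a strongly asymmetric placement need not produce an avoided crossing.

### B. Finite cut

Suppose that $\lambda_e(\omega)-\lambda_o(\omega)$ changes sign at an isolated zero $\omega_*\in(0,\pi)$, and that the common level has multiplicity two. Such a crossing was found numerically in [1] near $65^\circ$. Here it is a hypothesis. Using the states at $\omega_*$, put

$$X(\theta_1,\theta_2)=\sum_{j=1}^2b_j^2\,\partial_\rho\psi_e(e^{i\theta_j})\,\partial_\rho\psi_o(e^{i\theta_j}).$$

**Theorem 8.** *(a) For a fixed placement, and for $\omega$ in a small fixed interval about $\omega_*$,*

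$$\min_\omega|z_1-z_2|=\frac{h^2}{\pi}\big[\,|X|+o(1)\big].$$

*(b) Suppose that $X(\theta_1,\cdot)$ changes sign at an isolated zero $\theta_2^*\ne\theta_1$, and that $v_1\cdot v_2\ne0$ there. Then for small $h$, any fixed neighborhood of $(\omega_*,\theta_2^*)$ contains at least two pairs $(\omega,\theta_2)$ that give an exceptional point of order two.*

*Proof.* By (8),

$$\operatorname{Re}F^\sharp=\tfrac12(\lambda_e-\lambda_o)+O(h^2),\qquad \operatorname{Im}F^\sharp=-\frac{h^2}{2\pi}\big[X+\epsilon(\omega)+O(h)\big],$$

where $\epsilon(\omega)\to0$ as $\omega\to\omega_*$. The real part vanishes at some $\omega$ tending to $\omega_*$. Conversely, a gap of size $O(h^2)$ forces $\omega\to\omega_*$. This proves (a).

For (b), choose a short interval about $\theta_2^*$, and then a sufficiently short interval about $\omega_*$. On the resulting rectangle, $\operatorname{Re}F^\sharp$ has opposite signs on one pair of sides, and $\operatorname{Im}F^\sharp$ has opposite signs on the other pair. Their moduli on those sides are at least $ch^2$. So condition 1 holds, with degree $\pm1$.

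The matrix $W$ is a convex combination of the projections onto $v_1$ and $v_2$. Such a combination is scalar only if $v_1\cdot v_2=0$. By compactness $|W^\sharp|\geq c$, and Lemma 4 applies. ∎

Part (a) is the quantitative form of the main observation of [1]. The function $X$ vanishes for symmetric placement, and otherwise it measures the gap.

## VI. Poles of arbitrary order

**Theorem 9.** *Let $N\ge2$, and let $w_1,\dots,w_N$ be any complex numbers, with repetitions allowed. There exist*

*(a) a simply connected hard-wall cavity with one conical lead, and*

*(b) a compact Dirichlet obstacle in $\mathbb R^2$ bounded by one $C^\infty$ Jordan curve,*

*each with the following property. For some $z_*\in\mathbb C$ and $\gamma>0$, the resonances in a rectangle $U$ are exactly the points $z_*+\gamma w_m$. Each has one resonant state, and the order of its pole equals the number of times $w_m$ is repeated. In case (a), the S-matrix has poles of the same orders.*

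Taking $w_1=\dots=w_N$ gives an exceptional point of order $N$.

*Proof.* We verify the hypotheses of Lemma 3 for a cavity with one opening and either exterior.

*The cavity.* Take the level $\lambda$ of Lemma 6. By linear independence, the map

$$f\mapsto\Big(\int_0^\pi f\,\partial_y\psi_m\,\partial_y\psi_{m'}\,dx\Big)_{m,m'}$$

sends $C_c^\infty(0,\pi)$ onto the real symmetric matrices. Choose functions $f_s$ whose images $X_s$ form a basis of the traceless ones. Move the bottom side of the square to $y=\sum_sp_sf_s(x)$. Obtain a continuous basis by projecting the $\psi_m$ onto the perturbed spectral subspace and orthonormalizing.

Hadamard's formula for a multiple eigenvalue [18] gives

$$\Lambda(p)=\lambda+\sum_sp_sX_s+o(|p|).$$

On a small ball $\mathcal P$, the traceless part of $\Lambda$ therefore has degree $\pm1$ and does not vanish on $\partial\mathcal P$. The vector of normal derivatives at the point $(1,\pi)$ is nonzero at $p=0$, since $\sin n_m\ne0$. We shrink $\mathcal P$ so that it is nonzero throughout.

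Now replace the top side by an arc of the circle of radius $R$ that touches it from below at $(1,\pi)$. For large $R$, the cavity lies inside this circle. The properties just obtained persist, by norm continuity of the resolvent and boundary regularity. Fix such an $R$, rescale the circle to unit radius, and put the opening at the point of tangency. Since $F$ is the traceless part of $\Lambda$ plus $O(h^2)$, condition 1 holds.

*The target matrix.* We use the Hermite–Biehler argument familiar from rank-one dissipative matrices [19]. After translation and scaling, we may assume that $\operatorname{Im}w_m<0$ and $\sum w_m=-i$. Let $q_*$ be the vector of these numbers. For $t$ in a small ball $\mathcal B$, take the monic polynomial whose roots have sum $-i$ and vector $q_*+t$. Its roots lie in the lower half-plane.

Write this polynomial as $P+iQ$, with $P$ and $Q$ real. Then $Q$ is monic of degree $N-1$, and the roots of $P$ sum to zero. Along the real axis, the phase $\tau$ of $P+iQ$ decreases from $N\pi$ to $0$, with $\tau'<0$. Hence $P$ has $N$ simple real zeros $E_m$, and

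$$u_m^2\equiv\frac{Q(E_m)}{P'(E_m)}=-\frac1{\tau'(E_m)}>0 .$$

Take $u_m>0$ and $E=\operatorname{diag}(E_m)$. Partial fractions give $\sum u_m^2=1$ and

$$\det(w-E+iuu^T)=P(w)\Big[1+i\sum_m\frac{u_m^2}{w-E_m}\Big]=P(w)+iQ(w).$$

Since $\mathcal P\times\mathcal B$ is contractible, there is a continuous orthogonal matrix $O(p,t)$ with $Ou=v_1/|v_1|$. Set $B=OEO^T$. With one opening, $W=v_1v_1^T/|v_1|^2$, so

$$K=O(E-iuu^T)O^T,\qquad q(K)-q_*=t .$$

This is condition 2.

An eigenvector of $E-iuu^T$ orthogonal to $u$ would be an eigenvector of $E$. That is impossible, because the $E_m$ are distinct and no $u_m$ vanishes. All eigenspaces are thus one-dimensional. Since $K$ does not depend on $h$, compactness gives condition 3.

*Conclusion.* Lemma 3 yields a $p$ for which the numbers $(z_m-z_0)/\gamma$ are an exact translate of the $w_m$, with one resonant state each. The translation is $o(1)$, so the resonances are nonreal. With a conical lead, this proves (a).

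With the open plane, it gives an obstacle that has corners and thin walls. Fix $h$. Appendix 2 constructs families of smooth obstacles whose resonances are described by matrices $T_n$ converging uniformly to $T$. For large $n$ we have $\|T_n-T\|\le h\min_{\mathcal P}\gamma$. The last statement of Lemma 3 then proves (b). ∎

## VII. Conclusion

For narrow conical leads, we have found the leading shifts and widths of the resonances, and the gap caused by breaking parity. We have shown that lead placement alone can make two resonances of a cut circle coalesce. For more general cavities, and for smooth obstacles, poles of every order occur in every finite pattern.

The results hold for sufficiently narrow openings, and we have not estimated how narrow. They do not certify the particular angles used in [1]. Theorem 8 assumes a crossing in the closed billiard, while Theorems 7 and 9 are unconditional. Neumann walls and higher dimensions are not treated.

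## Appendix: Method

### 1. Proof of Theorem 1

*Elimination of the cavity.* Let $f$ be the trace on $I$ of a function in $V$. Extend $f$ by zero to the circle and then harmonically to the disk. Multiply by a fixed cutoff that equals one near the openings and is supported where $D$ agrees with the disk. Call the result $\hat f$, and put $r=(\Delta+z)\hat f$. The derivatives of the cutoff are supported away from $I$, so

$$\|\hat f\|_{L^2(D)}+\|r\|_{L^2(D)}\le C\|f\|_{L^2(I)} .$$

Let $\Pi$ project onto the orthogonal complement of the $\psi_m$, and define

$$\mathcal Ef=\Pi\hat f+(-\Delta_D-z)^{-1}\Pi r .$$

This is holomorphic in $U$. Every element of $V$ is uniquely $\mathcal Ef+\sum c_m\psi_m+u_\perp$, with $u_\perp\in H_0^1(D)\cap\operatorname{Ran}\Pi$.

By Green's formula, $u_\perp$ decouples in (3), and its block is invertible. The remaining block, acting on $(f,c)$, is

$$
\begin{pmatrix}L&G^T\\G&\Lambda-z\end{pmatrix},\qquad (Gf)_m=\langle g_m,f\rangle,\quad g_m=\partial_\rho\psi_m|_I .
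$$

Here $\langle Lf,f'\rangle=\langle A\mathcal Ef,\mathcal Ef'\rangle$. Let $|\partial_\varphi|$ be the Dirichlet-to-Neumann map for harmonic functions in the disk. We have

$$\int_D(\nabla\hat f\cdot\nabla\hat f'-z\hat f\hat f')=\langle|\partial_\varphi|f,f'\rangle-\int_D r\hat f' .$$

The difference $\mathcal Ef-\hat f$ lies in $H_0^1$ and has norm at most $C\|f\|_{L^2}$. Its pairing with $\hat f'$ in (3) is minus its integral against $r'$. It follows that

$$L=|\partial_\varphi|+\mathcal N+L_1,$$

where $L_1$ is uniformly bounded on $L^2(I)$ and is real symmetric for real $z$. After each arc is rotated to a fixed position, these formulas show that the dependence on $p$ is norm continuous.

*Inversion on the openings.* Let $|\partial_x|$ be the half-Laplacian on the line, compressed to $I_j$. Let $S_j$ multiply $e_{j\alpha}$ by $\alpha\nu_j$. Set

$$L_0=\bigoplus_j\big(|\partial_x|+S_j\big)\ \ \text{(conical leads)},\qquad L_0=2|\partial_x|\ \ \text{(open plane)}.$$

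The kernel of $|\partial_\varphi|$ is the periodization of the kernel of $|\partial_x|$. The difference on each arc, and the coupling between arcs, therefore have bounded kernels. Together with (2), this gives $L=L_0+O(1)$ on $L^2(I)$. By scaling, $L_0\ge c/h$. Hence $L$ is invertible for small $h$, and

$$\|L^{-1}\|=O(h),\qquad\|L^{-1}-L_0^{-1}\|=O(h^2).$$

The Schur complement of $L$ is $-T$, where $T=z-\Lambda+GL^{-1}G^T$. This proves the equivalence of $A$ with $T\oplus\mathrm{Id}$, and the formula for $\langle\psi_m,A^{-1}\psi_{m'}\rangle$.

Using (1), write $L=L_{\rm r}-i\sigma$, where $L_{\rm r}$ contains $d_\mu$ in place of $d^+_\mu$. The operator $L_{\rm r}$ obeys the same bounds, and it is real symmetric for real $z$. The resolvent identity gives the exact splitting

$$M=GL_{\rm r}^{-1}G^T,\qquad\Gamma=GL^{-1}\sigma L_{\rm r}^{-1}G^T .$$

Let $u_j=L_0^{-1}1_{I_j}$, so that $\|u_j\|=O(h^{3/2})$. Since $g_m=v_{jm}+O(h)$ on $I_j$,

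$$
L^{-1}g_m=\sum_jv_{jm}u_j+O(h^{5/2})\quad\text{in }L^2(I), \tag{A1}
$$

and the same holds for $L_{\rm r}$. This gives the first formula in (4), with $a_j=\int u_j$.

*Conical leads.* We drop the index $j$. Join the half-plane $y>0$ to the strip $|x|<\beta/2$, $y\le0$. The Schwarz–Christoffel map

$$x+iy=\frac\beta2+\frac{i\beta}\pi\Big[\sqrt{1-\zeta^2}+\log\frac{\zeta}{1+\sqrt{1-\zeta^2}}\Big]$$

sends $\operatorname{Im}\zeta>0$ onto this region. The function $\mathcal U=(\beta/\pi)\operatorname{Im}\zeta$ is harmonic and vanishes on the walls. Expanding at $\zeta=\infty$ and at $\zeta=0$ gives

$$\mathcal U= y+\frac{\beta^2}{2\pi^2}\frac{y}{x^2+y^2}+\dots\quad\text{(far out in the half-plane)},$$

$$\mathcal U=\frac{2\beta}{\pi e}\cos\frac{\pi x}{\beta}\,e^{\pi y/\beta}+\dots\quad(y\to-\infty).$$

Both $\mathcal U-y$ in the half-plane and $\mathcal U$ in the strip have finite energy. Continuity of $\partial_y\mathcal U$ at $y=0$ says that the trace of $\mathcal U$ solves $L_0u=1$. Comparing the first expansion with the Poisson integral, and the second with the first strip mode, we find

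$$\int u=\frac{\beta^2}{2\pi},\qquad\langle e_1,u\rangle^2=\frac{2\beta^3}{\pi^2e^2}.$$

By (2), $\sup_{\alpha\ge2}|\sigma_{\alpha\nu}/\sigma_\nu|=O(h)$. With (A1), this lead therefore contributes

$$\sigma_\nu\,\frac{2\beta^3}{\pi^2e^2}\,\big[vv^T+O(h)\big]$$

to $\Gamma$. Inserting (2) with $\nu=\pi/\beta$ gives (5).

*Open plane.* Here $u=\frac12\sqrt{\beta^2/4-x^2}$, so $\int u=\pi\beta^2/16$. The kernel of $\sigma$ is smooth and equals $\bar\sigma+O(h)$ on $I\times I$. Equation (A1) then gives $\Gamma=a_1^2\bar\sigma\,[vv^T+O(h)]$. ∎

### 2. Smoothing the obstacle

Let $\Omega_p$ be the open-plane domain of Sec. VI, with $h$ fixed. We can write $\Omega_p=\Phi_p(\Omega_0)$. Here $\Phi_p$ is a smooth diffeomorphism of the plane, $C^1$-continuous in $p$, that moves only a neighborhood of the bottom side.

The obstacle $\mathbb R^2\setminus\Omega_0$ is compact and connected, and its complement is connected. The level curves of the exterior Riemann map therefore give an increasing exhaustion of $\Omega_0$ by exteriors $\Omega^n$ of smooth Jordan curves. Our smooth obstacles are the complements of $\Phi_p(\Omega^n)$.

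Truncate all these problems at $\rho=2$ with the exact outgoing condition, and pull them back by $\Phi_p$. We obtain one form $\mathcal A$, continuous in $(z,p)$, which by (2) is coercive up to a compact term. The problems for the smooth obstacles are its restrictions $\mathcal A_n$ to an increasing sequence of subspaces with dense union.

Fix $\kappa>\sup\|T\|$, and set

$$\mathcal A^\kappa=\mathcal A-i\kappa\sum_m\psi_m\otimes\psi_m .$$

In Appendix 1 this change replaces $T$ by the invertible matrix $T+i\kappa$. So $\mathcal A^\kappa$ is invertible on $U\times\mathcal P$, and

$$Y\equiv\big(\langle\psi_m,(\mathcal A^\kappa)^{-1}\psi_{m'}\rangle\big)=-(T+i\kappa)^{-1}.$$

We now use the Galerkin convergence theorem [20]. It states that an invertible form which is coercive up to a compact term has invertible restrictions to such subspaces for large $n$, that the inverses are uniformly bounded, and that the solutions converge. By compactness this holds uniformly on $U\times\mathcal P$. The corresponding matrices $Y_n$ therefore converge uniformly to $Y$, and

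$$T_n\equiv-Y_n^{-1}-i\kappa\longrightarrow T .$$

Each $T_n$ is holomorphic in $z$ and continuous in $p$.

Finally, $\mathcal A_n$ is a rank-$N$ perturbation of the invertible operator $\mathcal A_n^\kappa$, with reduced matrix $1+i\kappa Y_n=-Y_nT_n$. Hence $\ker\mathcal A_n$ and $\ker T_n$ have the same dimension. By the Woodbury formula, $\mathcal A_n^{-1}$ is no more singular than $T_n^{-1}$, and $\langle\psi_m,\mathcal A_n^{-1}\psi_{m'}\rangle=-(T_n^{-1})_{mm'}$. So the poles of $T_n^{-1}$ are exactly the resonances of the smooth obstacle in $U$, with the same orders. ∎

## References

[1] K. Fuchss, S. Ree, and L. E. Reichl, arXiv:cond-mat/0010330.

[2] C. Dembowski et al., Phys. Rev. Lett. **86**, 787 (2001).

[3] J. Wiersig, Phys. Rev. A **84**, 063828 (2011).

[4] E. Korotyaev, Asymptot. Anal. **37**, 215 (2004).

[5] H. Ammari, E. O. Hiltunen, B. Li, P. Liu, J. Qiu, Y. Shao, and A. Uhlmann, arXiv:2601.19855.

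[6] H. Xiong, arXiv:2105.07494.

[7] K. Matsushima and T. Yamada, arXiv:2506.19229.

[8] K. Matsushima, "Exceptional points and defective resonances in a sound-soft scattering problem," in *Waves 2026 Book of Abstracts*, arXiv:2607.19425.

[9] A. Yusaini and X. Zhu, arXiv:2612.16116.

[10] T. Duyckaerts, A. Grigis, and A. Martinez, arXiv:1504.05425 and arXiv:1709.00894.

[11] L. Abatangelo and R. Ognibene, arXiv:2301.11729.

[12] J. Zhou, W. Lu, and Y. Y. Lu, arXiv:2505.12297.

[13] Y. Colin de Verdière, Comment. Math. Helv. **63**, 184 (1988).

[14] Z. Chen, C.-G. Long, and S. Zhang, arXiv:2610.39794.

[15] *NIST Handbook of Mathematical Functions* (Cambridge University Press, 2010), §§10.19–10.20.

[16] D. Daners, "Domain perturbation for linear and semi-linear boundary value problems," in *Handbook of Differential Equations: Stationary Partial Differential Equations*, Vol. 6 (Elsevier, 2008).

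[17] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), §15.28.

[18] D. Henry, *Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations* (Cambridge University Press, 2005).

[19] Yu. Arlinskii and E. Tsekanovskii, J. Funct. Anal. **241**, 383 (2006).

[20] A. H. Schatz, Math. Comp. **28**, 959 (1974).
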